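# Singlet pair condensation of spin-one bosons with attractive interaction: a proof beyond mean field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Bose-Hubbard model for spin-one bosons with attraction $U_0<0$ in the singlet channel and repulsion $U_2$ in the quintet channel. Mean-field theory predicts a stable phase in which singlet pairs condense and single atoms do not. We prove that this phase exists in the full model, in the thermodynamic limit and in every dimension $d\ge3$. With $t$ the hopping amplitude, the proof covers fillings $1\ll n\ll |U_0|/t$ and couplings $t^2/|U_0|\ll U_2-|U_0|/2\ll t^2n^2/|U_0|$. At low temperature the pair condensation is almost complete, while one-particle, spin and nematic correlations decay exponentially. The ordering temperature is of order $t^2n^2/|U_0|$, far below its mean-field value. Both restrictions on $U_2$ are of optimal order: weaker repulsion leads to droplet formation, and stronger repulsion destroys the order at even filling.

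## I. Introduction

Fermions can condense only after forming pairs. Bosons can condense one at a time, so a phase in which only their pairs condense has to overcome two competitors. One is ordinary Bose-Einstein condensation (BEC). The other is mechanical collapse, caused by the same attraction that binds the pairs.

Pełka, Byczuk and Tworzydło [1] showed within the Hartree-Fock-Bogoliubov approximation that spin offers a way out. For spin-one bosons on a lattice, singlet attraction produces an $SO(3)$ symmetric paired phase, and quintet repulsion above a critical value stabilizes it. The same phase appears as the spin-singlet condensate in Refs. [2,3]. Powell and Sachdev [4] located it by perturbative estimates and a rotor mean-field theory, and Li, He and Hofstetter [5] found it on the cubic lattice with bosonic dynamical mean-field theory. Exact results on such pairing are available in one dimension [6] and for scalar bosons with an infinite-range pair interaction [7].

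Proofs of condensation with short-range forces long relied on reflection positivity, as for hard-core bosons at half filling [8]. Recent preprints establish BEC in the dilute hard-sphere gas [9] and pair order in the half-filled attractive fermionic Hubbard model [10]. In neither system do pairs compete with a one-particle condensate. We know of no earlier proof that the spin-one model has the paired phase.

Here we give such a proof for the Hamiltonian of Ref. [1], with no approximation or added term. It rests on one observation. At large filling, the weight of an imaginary-time history hardly depends on the direction of a hop. Reversing a hop displaces two bosons and leaves the spin history unchanged, so reversals along a path carry a singlet pair over any distance.

Several tools are borrowed. A perturbation spread over an unpredictable path [11] is hard to detect [12], and such paths were used to prove long-range order in classical models [13]. Bounding an off-diagonal correlation by an overlap of measures goes back to Penrose and Onsager [14]. We understand that a strategy of this general kind also underlies Ref. [9]. Other borrowings are credited where they occur.

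Section II defines the model and states the main theorem. Section III introduces the world-line representation. Section IV proves the decay of correlations, and Section V proves pair condensation. Stability is treated in Section VI, and Section VII concludes. Three technical lemmas are proved in the Appendices.

## II. The model

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$, and let $b_{x\alpha}$, $\alpha=1,2,3$, annihilate a boson at site $x$ in the Cartesian spin basis. The Hamiltonian of Ref. [1] is

$$
H=-t\sum_{\langle xy\rangle}K_{xy}+\sum_x\Big[\frac{g_n}{2}n_x(n_x-1)+\frac{g_s}{2}(\mathbf S_x^2-2n_x)-\mu n_x\Big].\tag{2.1}
$$

Here $t>0$, $K_{xy}=\sum_\alpha(b^\dagger_{x\alpha}b_{y\alpha}+\text{h.c.})$, and

$$
g_n=\tfrac13(2U_2+U_0),\qquad g_s=\tfrac13(U_2-U_0)>0 .
$$

If $0<g_n\ll g_s$, then $U_0=g_n-2g_s\approx-2g_s$ is attractive and $U_2-|U_0|/2=3g_n/2$.

The operator $A_x=\sum_\alpha b_{x\alpha}^2$ annihilates a singlet pair. It commutes with $\mathbf S_x$, and

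$$
\mathbf S_x^2=n_x(n_x+1)-A_x^\dagger A_x .\tag{2.2}
$$

A site with $n$ bosons carries each spin $S=n,n-2,\dots\ge0$ once. For even $n$ the normalized singlet is

$$
\Omega_n=\frac{(A^\dagger)^{n/2}|0\rangle}{\sqrt{(n+1)!}},\qquad A\Omega_n=\sqrt{n(n+1)}\,\Omega_{n-2}.\tag{2.3}
$$

For $g_n>0$ we define a filling parameter and a pair-hopping scale,

$$
\nu=\frac12+\frac{\mu+g_s}{g_n},\qquad J=\frac{t^2\nu^2}{g_s}.
$$

Brackets denote the Gibbs state at temperature $T=1/\beta$. A correlation *decays exponentially* if its modulus is at most $C_*e^{-|x-y|}$, where $C_*$ is independent of $L,x,y$ and stays bounded as $T\to0$. The nematic tensor is the symmetric traceless part of $b^\dagger_{x\alpha}b_{x\alpha'}$.

**Theorem 1.** *Let $d\ge3$ and $0<\varepsilon<1$. There is $c=c(d,\varepsilon)>0$ such that the following holds for all $L\ge20$, provided*

$$
\nu\ge4,\qquad J\le c\,g_s,\qquad g_n\ge \frac{t^2}{c\,g_s}.\tag{2.4}
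$$

*(a) If $g_n\le cJ$ and $T\le cJ$, then for all $x,y$*

$$
\langle A_x^\dagger A_y\rangle\ge(1-\varepsilon)\nu^2,\qquad \langle(n_x-\nu)^2\rangle\le\varepsilon\nu^2 .
$$

*(b) If $g_n\le J$, then $\langle b^\dagger_{x\alpha}b_{y\alpha'}\rangle$ and the spin and nematic two-point functions decay exponentially at every temperature.*

*(c) If $g_n\le J$ and $T\ge J/c$, then $\langle A_x^\dagger A_y\rangle$ decays exponentially.*

*(d) If $g_n\ge J/c$ and $\nu$ is an even integer, then $\langle A_x^\dagger A_y\rangle$ decays exponentially at every temperature.*

Parts (a) and (b) establish the paired phase, including the ground state obtained as $T\to0$. The allowed interval of $g_n$ is nonempty whenever $1/c\le\nu\le\sqrt c\,g_s/t$. By (2.2), the bound in (a) is close to the largest possible value.

In the proofs we set $g_s=1$ and $u=g_n$. Up to a constant,

$$
H=-t\sum_{\langle xy\rangle}K_{xy}+\sum_xh_x,\qquad h_x=\frac u2(n_x-\nu)^2+\frac12\mathbf S_x^2 .
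$$

Let $\nu_0$ be an even integer nearest to $\nu$. In all four parts of the theorem,

$$
u(\nu-\nu_0)^2\le J .\tag{2.5}
$$

The letter $C$ denotes constants that depend only on $d$.

## III. World-line representation

By (2.2), all off-diagonal elements of $H$ in the basis of occupation numbers $X=(n_{x\alpha})$ are nonpositive, as used in Ref. [15]. The Dyson expansion of $Z=\operatorname{Tr}e^{-\beta H}$ therefore defines a probability measure $\mathbb P$ on periodic histories $X(\tau)$.

A history has two kinds of jumps. A *hop* moves one boson of a given component across an edge. An on-site jump changes the component of two bosons. Only hops change $n_x$ or the parities of the $n_{x\alpha}$.

Call a site *broken* if some $n_{x\alpha}$ is odd. The broken subspace is invariant under $\mathbf S_x^2$ and contains no singlet, so

$$
v_x:=\frac u2(n_x-\nu)^2+\mathbf 1\{x\text{ broken}\}\le h_x .
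$$

The first lemma controls rare events. Its cost is set by the second-order energy $J$, which is much smaller than the bare hopping energy $t\nu$.

**Lemma 1.** *Assume $\nu\ge4$ and (2.5). Let $r\ge1$, $s\ge0$ and $u\ge C_0r^2t^2$, where $C_0$ is a suitable constant depending on $d$. Let $1\le\sigma(m)\le r+s\mathbf 1\{m\le4\nu\}$, and let $D(\tau)\subset\Lambda$ be deterministic and piecewise constant. Then*

$$
\mathbb E\Big[e^{\frac12\int\sum_{x\in D(\tau)}v_x\,d\tau}\prod\sigma(n_x+n_y)\Big]
\le\exp\Big\{C\big[(r+s)^2J+T\big]\int|D(\tau)|\,d\tau\Big\}.\tag{3.1}
$$

*The product runs over the hops whose edge $xy$ touches $D(\tau)$ at the time of the hop.*

The proof is in Appendix A. Taking $D=\{x\}$ at all times and using Jensen's inequality gives

$$
\langle(n_x-\nu)^2\rangle\le C(J+T)/u .\tag{3.2}
$$

In part (a) this is at most $Cc\nu^2$, which proves the second inequality there.

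Higher moments are also bounded. Suppose $|n_x(0)-\nu|>2k$. During the time $\tau_0=\min(\beta,1/J)$, either at least $k$ hops touch $x$, or $|n_x-\nu|>k$ throughout. By (3.1) this has probability at most $C(e^{-k}+e^{-u\tau_0k^2/4})$. Hence all moments of $n_x$ are bounded uniformly in $L$ and as $T\to0$.

The second lemma, proved in Appendix B, says that an unbroken site relaxes to the singlet uniformly in its filling.

**Lemma 2.** *There is a function $\delta(\tau)$, tending to zero as $\tau\to\infty$, such that for all even $n$ and all unbroken single-site configurations $X,X'$ with $n$ bosons,*

$$
\left|\frac{\langle X'|e^{-\tau\mathbf S^2/2}|X\rangle}{\langle X'|\Omega_n\rangle\langle\Omega_n|X\rangle}-1\right|\le\delta(\tau).
$$

The third lemma turns information about $\mathbb P$ into a lower bound on off-diagonal correlations.

**Lemma 3.** *Let $0<2\theta<\beta$, and let $\mathcal F$ be any conditioning that includes $X^\pm=X(\pm\theta)$. Define the vector $\Psi_{\mathcal F}(Y)=\mathbb P(X(0)=Y\,|\,\mathcal F)^{1/2}$. If $O$ is symmetric with nonnegative matrix elements, then*

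$$
\langle O\rangle\ge\mathbb E\,\langle\Psi_{\mathcal F}|O|\Psi_{\mathcal F}\rangle .
$$

*Proof.* Put $f_+(Y)=\langle X^+|e^{-\theta H}|Y\rangle$ and $f_-(Y)=\langle Y|e^{-\theta H}|X^-\rangle$. Then

$$
Z\langle O\rangle=\sum_{X^\pm}\langle X^-|e^{-(\beta-2\theta)H}|X^+\rangle\sum_{Y,Y'}f_+(Y')O_{Y'Y}f_-(Y).
$$

Symmetrize in $Y,Y'$ and bound the arithmetic mean by the geometric mean. This replaces $f_+(Y')f_-(Y)$ by $[f_+(Y)f_-(Y)f_+(Y')f_-(Y')]^{1/2}$, which is the claim for conditioning on $X^\pm$ alone. Further conditioning can only lower the right side, because $\mathbb E\sqrt{ab}\le\sqrt{\mathbb Ea\,\mathbb Eb}$. ∎

## IV. Unbroken symmetries

We prove parts (b), (c) and (d) together. The argument adapts the threshold proof for the toric code [16].

*Charges.* Fix $x\ne y$. We estimate an operator $O$ with nonnegative matrix elements that changes a local charge $q_z$ at $z=x,y$ and nowhere else.

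For (b), take $q_z=n_{z1}\bmod2$. By rotation invariance it suffices to treat $O=b^\dagger_{x1}b_{y1}$ and $O=F_xF'_y$ with $F,F'\in\{b_1^\dagger b_2,\,b_2^\dagger b_1\}$. Call $z$ *excited* if $q_z\neq0$, and set $\Delta=1$.

For (c) and (d), take $q_z=n_z$ and $O=A_x^\dagger A_y$. In (d), call $z$ excited if $n_z\ne\nu$, and set $\Delta=u/2$.

In both (b) and (d), an excited site has $v_z\ge\Delta$, and $J/\Delta\le2c$.

*Active cells.* Let $r$ be a large constant, and divide $[0,\beta/2]$ into layers of equal length $w$. In (c) use one layer. In (b) and (d), put $w_0=(\ln r)/\Delta$. Use one layer if $\beta/2<2w_0$, and otherwise use at least two layers with $w_0\le w\le2w_0$. For small $c$ we have $r^2Jw\le1$ in every case.

The cell $(z,k)$ is *active* if a hop touches $z$ in layer $k$. When there are at least two layers, it is also active if $z$ is excited throughout that layer.

Apply Lemma 1 with $\sigma\equiv r$ to a given set of $\ell$ cells. A hop touches at most two cells, so each active cell contributes a factor of at least $r^{1/2}$ on the left of (3.1). Since $Tw\le1/2$,

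$$
\mathbb P(\text{all }\ell\text{ cells are active})\le(Cr^{-1/2})^\ell .
$$

Call a history *sparse* if, on every self-avoiding nearest-neighbor path of cells from $(x,1)$ to $(y,1)$, fewer than half of the cells are active. For $r$ large enough,

$$
\mathbb P(\text{not sparse})\le\sum_{\ell>|x-y|}(2d+2)^\ell\,2^\ell\,(Cr^{-1/2})^{\ell/2}\le e^{-2|x-y|}.\tag{4.1}
$$

*Two histories.* Suppose two histories on $[0,\beta/2]$ end in the same configuration, and their initial charges differ exactly at $x$ and $y$. We claim that they cannot both be sparse.

Let $\delta q_z(\tau)$ be the difference of their charges, and consider the union of their active cells. With two or more layers, a cell belongs to this union whenever $\delta q_z\neq0$ at some time in its closed time interval. In particular $(x,1)$ belongs to it. This also holds with one layer, because $\delta q_x$ must change.

Let $\mathcal C$ be the connected component of $(x,1)$ in the union. The sum of $\delta q_z$ over the cells of $\mathcal C$ in a layer is constant during that layer, since no hop leaves $\mathcal C$. The sums in consecutive layers agree at their common time, since a site with $\delta q_z\ne0$ is active in both. The sum vanishes at time $\beta/2$, and hence at time $0$. This forces $(y,1)\in\mathcal C$. One of the two histories then accounts for at least half of a connecting path, which proves the claim.

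*The correlation bound.* Let $\psi_V=e^{-\beta H/2}|V\rangle$. Then $\psi_V(Y)^2/Z$ is the joint law of $X(0)=Y$ and $X(\beta/2)=V$. Split $\psi_V=\psi_V'+\psi_V''$, where $\psi'_V$ is the restriction to those $Y$ that some sparse history joins to $V$.

The claim gives $\langle\psi_V'|O|\psi_V'\rangle=0$, and (4.1) gives $\sum_V\|\psi''_V\|^2\le Ze^{-2|x-y|}$. By positivity and the Cauchy-Schwarz inequality,

$$
0\le\langle O\rangle=\frac1Z\sum_V\langle\psi_V|O|\psi_V\rangle\le\big(\langle O^\dagger O\rangle^{1/2}+\langle OO^\dagger\rangle^{1/2}\big)e^{-|x-y|}.
$$

The moment bounds of Section III control the prefactor. This proves (b), (c) and (d).

## V. Singlet phase

We now prove the first inequality in (a). Fix a large number $M$, and set

$$
\theta=M/J,\qquad I=[-\theta,\theta],\qquad \kappa=J^{-1/8},\qquad R=C_1\sqrt{J/u}.
$$

The constant $C_1=C_1(d)$ is chosen below. In this section $o(1)$ means a quantity that tends to zero as $c\to0$ at fixed $M$, uniformly in all other parameters. For small $c$ the hypotheses give $2\theta<\beta$ and

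$$
1/\kappa,\quad \kappa/\theta,\quad 1/R,\quad R/\nu,\quad u\theta R=o(1).\tag{5.1}
$$

### A. Weight of a regular site

Record $X^\pm=X(\pm\theta)$, $Y=X(0)$, and the hops in $I$. Summing over the on-site jumps gives the weight

$$
\langle X^-|e^{-(\beta-2\theta)H}|X^+\rangle\;t^{\#\text{hops}}\prod_xW_x\tag{5.2}
$$

with respect to Lebesgue measure on the ordered hop times. Here $W_x$ is the single-site amplitude from $X_x^-$ through $Y_x$ to $X_x^+$. It consists of propagators $e^{-\tau h_x}$ and one operator $b_{x\alpha}$ or $b_{x\alpha}^\dagger$ for each hop touching $x$.

Call $x$ *regular* if both conditions below hold within $I$.

- **(R1)** At most $C_1M$ hops touch $x$, and $|n_x(-\theta)-\nu|\le2R$.
- **(R2)** No hop touches $x$ within time $\kappa$ of $-\theta$, $0$ or $\theta$. No interval of length $2\kappa$ contains three hops touching $x$. The site is not broken throughout any interval of length $\kappa$.

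Regularity does not depend on the directions of the hops. By (R1) and (5.1), $|n_x-\nu|\le3R$ throughout $I$.

By (R2), the site is unbroken at the times $-\theta,0,\theta$. Its hops come in consecutive pairs of equal component, and each pair encloses a broken interval of some length $\ell_j\le\kappa$. The remaining intervals, cut at time $0$, have length at least $\kappa$.

Lemma 2 replaces the spin propagator on each unbroken interval by the singlet projection, with relative error $o(1)$. The vectors $b_\alpha\Omega_n$ and $b_\alpha^\dagger\Omega_n$ have spin one. A broken interval therefore contributes $e^{-\ell_j}$ times a singlet matrix element of $b_\alpha^\dagger b_\alpha$, $b_\alpha b_\alpha^\dagger$, $b_\alpha^2$ or $b_\alpha^{\dagger2}$. These elements are

$$
\frac n3,\qquad\frac{n+3}3,\qquad\frac{\sqrt{n(n+1)}}3,\qquad\frac{\sqrt{(n+2)(n+3)}}3 ,
$$

and all four equal $(1+o(1))\nu/3$. Finally, replacing $n_x(\tau)$ by $n_x(-\theta)$ in $\frac u2\int_I(n_x-\nu)^2d\tau$ causes an error of at most $5C_1Mu\theta R=o(1)$.

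Thus there is $\eta=o(1)$ such that $e^{-\eta}W_x^0\le W_x\le e^\eta W_x^0$ at every regular site, where

$$
W_x^0=\langle X_x^+|\Omega\rangle\langle Y_x|\Omega\rangle^2\langle\Omega|X_x^-\rangle\,
e^{-u\theta(n_x(-\theta)-\nu)^2}\prod_j\frac\nu3e^{-\ell_j}.\tag{5.3}
$$

Each $\Omega$ is the singlet with the particle number that the hops prescribe at the corresponding time. The same estimate holds if two extra hops are allowed in (R1).

To remove the error, declare each regular site *free*, independently, with probability $e^{-\eta}W_x^0/W_x\ge e^{-2\eta}$. In the joint law of the history and these marks, a free site has weight exactly $e^{-\eta}W_x^0$.

### B. Bad sites are rare

Let $m_0=\lceil M^{2/3}\rceil$. Call an edge *rich* if it carries at least $m_0$ hops in each half of $I$, and at least $m_0$ hops in each direction during $I$. A site is *good* if it is free and all its edges are rich. Otherwise it is *bad*.

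**Lemma 4.** *For any $p>0$, if $M$ is large enough and then $c$ is small enough, every $D\subset\Lambda$ satisfies $\mathbb P(\text{all sites of }D\text{ are bad})\le p^{|D|}$.*

*Proof.* We treat four kinds of failure.

(i) *Failure of (R1).* Either more than $C_1M$ hops touch the site, or $|n_x-\nu|>R$ throughout $I$. Use Lemma 1 on $D\times I$ with $\sigma\equiv e^2$. Each failing site contributes at least $\min(e^{C_1M},e^{C_1^2M/2})$, while the right side of (3.1) is at most $e^{CM|D|}$. We fix $C_1$ so that failure at all sites of $D$ has probability at most $e^{-M|D|}$.

(ii) *Failure of (R2) at a site which, together with its neighbors, satisfies (R1).* All edges at such a site have $n_x+n_y\le4\nu$. Take $\sigma(m)=s=J^{-3/8}$ for $m\le4\nu$, and $\sigma(m)=1$ otherwise. The failure has a witness of one of three types:

- a hop in one of three fixed windows of length at most $2\kappa$;
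- three hops in one of $O(\theta/\kappa)$ fixed windows of length at most $3\kappa$;
- a broken site throughout one of $O(\theta/\kappa)$ fixed windows of length $\kappa/2$.

These contribute at least $s$, $s^3$ and $e^{\kappa/4}$ to (3.1), respectively. A window costs at most $\exp(Cs^2J\kappa)=\exp(CJ^{1/8})\le2$.

Let $D$ consist of pairwise nonadjacent sites, and sum over one witness for each site. Failure at all of them has probability at most

$$
\big[C(s^{-1}+\theta s^{-3}+\theta e^{-\kappa/4})\big]^{|D|}.
$$

The bracket is $o(1)$, since $\theta s^{-3}=MJ^{1/8}$.

(iii) *An edge $xy$ with regular endpoints is not rich.* Then some half of $I$ contains fewer than $m_0$ hops in some direction, say $x\to y$. Call this event $\mathcal E$, and condition on $X^\pm$, $Y$ and the hops on all other edges.

Given a history in $\mathcal E$, insert a hop $x\to y$ at time $\tau$ and a hop $y\to x$ at time $\tau+\ell$. Both have component $1$, and $0<\ell<1$. Choose $\tau$ in the given half, at distance at least $3\kappa$ from its ends and from all hops touching $x$ or $y$. By (5.1), the allowed times have measure at least $\theta/2$.

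The insertion preserves (R2). By (5.3), it multiplies the weight by at least

$$
e^{-4\eta}t^2(\nu/3)^2e^{-2}\ge J/100 .
$$

Each resulting history has at most $m_0$ preimages, because the inserted hop $x\to y$ determines its partner. The conditional probability of $\mathcal E$ is therefore at most $200m_0/(J\theta)\le CM^{-1/3}$.

The conditioning determines the corresponding events on all edges disjoint from $xy$. Hence $k$ disjoint edges all fail with probability at most $(CM^{-1/3})^k$.

(iv) *A regular site is not free.* This happens at all sites of $D$ with probability at most $(2\eta)^{|D|}$.

Every bad site has a failure of one of these four kinds within distance two. Choose at least $|D|/C$ sites of $D$ at mutual distances greater than six, and sum over the kind and location of a failure near each. In every term, one kind occurs for at least a quarter of the chosen sites. Applying the bound for that kind proves the lemma. ∎

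### C. Transport of a pair

Call an edge good if both its endpoints are good. Let $\mathcal F$ specify:

- the configurations $X^\pm$ and the set of free sites;
- the times, edges and components of all hops in $I$;
- the net transport across each edge during $I$;
- the directions of all hops on edges that are not good.

The first three items determine which sites are good.

By (5.2) and (5.3), the conditional law is explicit. The directions on different good edges are independent, and on each edge they are uniform among the choices with the prescribed net transport. Given the directions, the $Y_z$ are independent. Their law is $\langle Y_z|\Omega_{n_z(0)}\rangle^2$ at free sites and is fixed by $\mathcal F$ at the others.

Let $\rho$ be the conditional law of $(n_z(0))_{z\in\Lambda}$. Let $\rho'$ be its translate under moving two bosons from $y$ to $x$. For distinct good sites $x,y$, Eq. (2.3) gives

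$$
\langle\Psi_{\mathcal F}|A_x^\dagger A_y|\Psi_{\mathcal F}\rangle
\ge(\nu-3R)^2\sum_n\sqrt{\rho(n)\rho'(n)}
\ge(\nu-3R)^2\big(1-\|\rho-\rho'\|_{\rm TV}\big).\tag{5.4}
$$

Orient each good edge $e$, and let $k_e$ be the number of its forward hops in $[-\theta,0]$. Raising $k_e$ by one moves two bosons across $e$ in the configuration at time $0$.

The law $\pi_e$ of $k_e$ is hypergeometric. Suppose the edge has $m$ hops, of which $m_1$ lie in the first half and $m_2$ point forward. Richness and (R1) give

$$
\operatorname{Var}k_e=\frac{m_1(m-m_1)\,m_2(m-m_2)}{m^2(m-1)}\ge\frac{m_0^2}{4C_1M}.
$$

A hypergeometric variable is distributed as a sum of independent Bernoulli variables [17]. Its law is thus unimodal, and its characteristic function has modulus at most $\exp[-(1-\cos\phi)\operatorname{Var}k_e]$. Fourier inversion gives $\max_k\pi_e(k)\le\zeta:=CM^{-1/6}$.

Let $\gamma$ be a self-avoiding path of good sites from $y$ to $x$, and let $\gamma_e=\pm1$ be its orientation on $e$. Modify the product law $\pi=\prod_e\pi_e$ by using, on each $e\in\gamma$, the law proportional to

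$$
\min\{\pi_e(k),\,\pi_e(k+\gamma_e)\}.
$$

By unimodality, the sum of this expression over $k$ is $1-\max\pi_e\ge1-\zeta$. Call the modified law $P_\gamma$, and let $P'_\gamma$ be its image under $k_e\mapsto k_e+\gamma_e$ for $e\in\gamma$.

Each of these two laws has a density $f_\gamma$ with respect to $\pi$. It is a product over $e\in\gamma$ of independent factors, each with mean one and bounded by $(1-\zeta)^{-1}$. Writing $|\gamma\cap\gamma'|$ for the number of common sites, we get

$$
\mathbb E_\pi[f_\gamma f_{\gamma'}]\le(1-\zeta)^{-|\gamma\cap\gamma'|}.
$$

Now choose $\gamma$ at random from a distribution determined by the set of bad sites. Let $\Xi$ be the mean of $(1-\zeta)^{-|\gamma\cap\gamma'|}$ over two independent choices. By the Cauchy-Schwarz inequality, the averages of $P_\gamma$ and of $P'_\gamma$ both lie within total variation distance $\frac12\sqrt{\Xi-1}$ of $\pi$.

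Whatever path is chosen, the shift moves exactly two bosons from $y$ to $x$. Therefore

$$
\|\rho-\rho'\|_{\rm TV}\le\sqrt{\Xi-1}.\tag{5.5}
$$

Appendix C supplies the paths. It is the only step in the proof of Theorem 1 that needs $d\ge3$.

**Lemma 5.** *Let a random set $\mathcal B\subset\Lambda$ satisfy $\mathbb P(D\subset\mathcal B)\le p^{|D|}$ for all $D$, and let $x,y$ differ in exactly one coordinate. There are an event $G$ determined by $\mathcal B$ and, on $G$, a distribution of self-avoiding paths from $y$ to $x$ avoiding $\mathcal B$, such that*

$$
\mathbb P(G)\to1,\qquad\mathbb E[(\Xi-1)\mathbf 1_G]\to0
$$

*as $p,\zeta\to0$. The convergence is uniform in $L\ge20$, $x$ and $y$.*

Fix $\varepsilon'>0$, and apply Lemma 3 to $O=\frac12(A_x^\dagger A_y+A_y^\dagger A_x)$. Use (5.4) and (5.5) on $G$, and nonnegativity outside $G$. By Lemmas 4 and 5, for large $M$ and then small $c$,

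$$
\langle A_x^\dagger A_y\rangle\ge(1-\varepsilon')\nu^2\tag{5.6}
$$

whenever $x,y$ differ in exactly one coordinate.

To treat general sites, write $\|F\|^2=\langle F^\dagger F\rangle$. Since $\nu\ge1/c$, Eqs. (2.2) and (3.2) give $\|A_x\|^2\le(1+\varepsilon')\nu^2$ for small $c$. Equation (5.6) then implies $\|A_x\|^2\ge(1-\varepsilon')\nu^2$, and $\|A_x-A_y\|^2\le4\varepsilon'\nu^2$ along each axis. The triangle inequality over at most $d$ such steps gives, for arbitrary $x,y$,

$$
\langle A_x^\dagger A_y\rangle=\|A_x\|^2-\tfrac12\|A_x-A_y\|^2\ge\big[1-(1+2d^2)\varepsilon'\big]\nu^2 .
$$

Taking $\varepsilon'=\varepsilon/(1+2d^2)$ completes the proof of Theorem 1.

## VI. Stability

For $g_n<0$, a singlet of $N$ bosons on one site has energy $g_nN^2/2+O(N)$, so the gas collapses. Positivity of $g_n$ is not enough to stabilize a homogeneous phase at the fillings of Theorem 1.

**Theorem 2.** *Let $d\ge3$, $t\le g_s$ and $0\le g_n\le t^2/(28g_s)$. Consider any states of fixed positive density that satisfy*

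$$
\sum_x\langle n_x^2\rangle\le\frac{g_s}{32d^2t}\sum_x\langle n_x\rangle .\tag{6.1}
$$

*As $L\to\infty$, a dense droplet with the same overall density has an energy per particle lower by at least $t/8$.*

*Proof.* Set $g_s=1$. At a given density we may replace $H$ by

$$
H'=-t\sum_{\langle xy\rangle}K_{xy}+\frac12\sum_x(un_x^2+\mathbf S_x^2).
$$

Use inequality (A1) below with $\sigma=1$ and $a=1/d$, assigning to each site its $d$ forward edges. This gives $H'\ge-4d^2t^2\sum_xn_x^2$. Under (6.1), the energy per particle is therefore at least $-t/8$.

Choose an even $m\in[4/t,\,4/t+2]$, and define the single-site state

$$
\varphi=\frac1{\sqrt2}\Big(\Omega_m+\sqrt{\tfrac3{m+3}}\,b_3^\dagger\Omega_m\Big).
$$

It has $\langle n\rangle=m+\frac12$, $\langle\mathbf S^2\rangle=1$ and $\langle b_3\rangle^2=(m+3)/12$. A product of such states has energy per particle at most

$$
-\frac{dt}6+\frac1{2m}+\frac{u(m+1)}2\le-\frac t2+\frac t8+\frac t8=-\frac t4 .
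$$

Condition (6.1) forces the given density to be less than $m$. We can match that density, up to surface terms, by filling a cube with $\varphi$ and leaving the other sites empty. ∎

*Critical repulsion.* For small $c$, the states in Theorem 1(a) satisfy (6.1). At zero temperature and fillings $1\ll n\ll|U_0|/t$, the two theorems thus place the onset of the homogeneous paired phase at

$$
U_2^c-\frac{|U_0|}2\asymp\frac{t^2}{|U_0|},
$$

where $\asymp$ means that the ratio is bounded above and below by positive constants. This agrees in order with the strong-coupling expansion of the mean-field threshold in Ref. [1].

*Corrections to mean-field theory.* In Ref. [1] the existence of the singlet solution does not depend on $U_2$. Theorem 1(d) shows that this fails in the full model. At even $\nu$, the order is lost once $U_2-|U_0|/2$ exceeds a constant multiple of $J$.

The temperature scale also changes. As $t\to0$, the self-consistent equations of Ref. [1] give the pairing temperature

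$$
T_{\rm MF}=\frac{|U_0|(2n+3)}{6\ln(1+3/n)}\approx\frac{|U_0|n^2}{9}.
$$

By Theorem 1(a) and (c), long-range order is present for $T\le cJ$ and absent for $T\ge J/c$. The true ordering temperature is therefore smaller by a factor of order $(t/U_0)^2$.

## VII. Conclusions and outlook

We have proved that spin-one lattice bosons with singlet attraction and quintet repulsion have a stable pair condensate with no atomic BEC and no magnetic or nematic order. Its ordering temperature, its stability threshold and, at even filling, the repulsion that destroys it are determined up to constant factors.

The constants are not optimized and give no useful numerical phase boundary. The proof needs large filling and a ratio $U_2/|U_0|$ close to $1/2$. It does not cover dilute pairs or the two-dimensional ground state. It also does not establish the transition to atomic BEC that Ref. [1] predicts at $n\sim|U_0|/t$. That transition breaks spin rotation symmetry, which hop reversal alone cannot detect.

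## Appendix A: Exponential moments

Here we prove Lemma 1. Put $\sigma_{xy}=\sigma(n_x+n_y)$ and

$$
H_D=H-\frac12\sum_{x\in D}v_x-t\sum_{xy\text{ touching }D}(\sigma_{xy}-1)K_{xy}.
$$

The left side of (3.1) equals $Z^{-1}\operatorname{Tr}\prod_ke^{-\tau_kH_{D_k}}$, where $D(\tau)=D_k$ on consecutive intervals of length $\tau_k$. Hölder's inequality for traces bounds it by $\prod_k(Z^{-1}\operatorname{Tr}e^{-\beta H_{D_k}})^{\tau_k/\beta}$. It therefore suffices to show that

$$
\operatorname{Tr}e^{-\beta H_D}\le Ze^{2\beta\Theta|D|},\qquad\Theta=C[(r+s)^2J+T].
$$

*Hopping.* Let $P_x$ project on odd $n_x$. The operator $K_{xy}$ exchanges the ranges of $P_x$ and $1-P_x$, commutes with $n_x+n_y$, and satisfies $K_{xy}^2\le(n_x+n_y)^2$. Also $P_x\le\mathbf S_x^2/2$. The Cauchy-Schwarz inequality gives, for any $a>0$,

$$
t\sigma_{xy}K_{xy}\le\frac a2\mathbf S_x^2+\frac{t^2}a\sigma_{xy}^2(n_x+n_y)^2 .\tag{A1}
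$$

We have $\sigma_{xy}(n_x+n_y)\le r|n_x-\nu|+r|n_y-\nu|+4(r+s)\nu$. With $a=1/(32d^2)$ and $C_0=6/a^2$, it follows that

$$
t\sigma_{xy}K_{xy}\le2a(h_x+h_y)+C(r+s)^2J .
$$

Let $H^\circ$ be $H$ without the edges touching $D$. Let $\partial D$ be the outer boundary of $D$, and write $h_D=\sum_{x\in D}h_x$. Summing over edges gives

$$
H_D\ge H^\circ-\frac34h_D-\frac1{8d}h_{\partial D}-C(r+s)^2J|D| .\tag{A2}
$$

The same lower bound holds for $H-\frac12h_D$.

*One site.* Map the multiplet $(n,S)$ to

$$
n'=\nu_0+2\,[(n-\nu_0)/8],\qquad S'=2\,[S/8],
$$

where $[\,\cdot\,]$ rounds toward zero. Both numbers are even. Since $\nu_0\ge4$, we have $n'\ge n/4\ge S'$, so the image is an allowed multiplet.

The map is at most $120$ to one, and $2S+1\le15(2S'+1)$. Moreover $|n'-\nu|\le\frac14|n-\nu|+\frac54|\nu-\nu_0|$. By (2.5), the energies satisfy $h'\le h/4+2J$. Therefore

$$
\operatorname{Tr}e^{-\beta h/4}\le1800\,e^{2\beta J}\operatorname{Tr}e^{-\beta h}.\tag{A3}
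$$

*Boundary terms.* The sites of $D$ are decoupled in $H^\circ$, so (A3) applies to each of them in (A2). Restoring the deleted hops can only increase the trace, because all path weights are nonnegative. Thus

$$
\operatorname{Tr}e^{-\beta H_D}\le e^{\beta\Theta|D|}\operatorname{Tr}e^{-\beta(H-h_{\partial D}/(8d))}.\tag{A4}
$$

Define the finite, nonnegative number

$$
f=\max_{D\ne\emptyset}\frac1{|D|}\ln\frac{\operatorname{Tr}e^{-\beta(H-h_D/2)}}Z .
$$

The logarithm of the trace is convex in the coefficient of $h_{\partial D}$, and $|\partial D|\le2d|D|$. Hence the right side of (A4) is at most $Ze^{(\beta\Theta+f/2)|D|}$. The same reasoning applies to $H-\frac12h_D$ and gives $f\le\beta\Theta+f/2$. So $f\le2\beta\Theta$, and the lemma follows. ∎

## Appendix B: Relaxation to the singlet

We prove Lemma 2 with an operator form of the lines-of-descent expansion of population genetics [18]. For even $m\le n$, define on the unbroken $n$-boson space

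$$
Q_m=\sqrt{\frac{(m+1)!}{(n+1)!}}\;A^{(n-m)/2},\qquad E_m=Q_m^\dagger Q_m .
$$

Then $E_n=1$ and $E_0=|\Omega_n\rangle\langle\Omega_n|$, and every $E_m$ has nonnegative matrix elements. Since $A$ commutes with $\mathbf S^2$, Eq. (2.2) gives

$$
\tfrac12\mathbf S^2E_m=\lambda_m(E_m-E_{m-2}),\qquad\lambda_m=\tfrac12m(m+1).
$$

Consequently

$$
e^{-\tau\mathbf S^2/2}=\sum_mp_\tau(m)E_m,
$$

where $p_\tau$ is the law of a death process that starts at $n$ and jumps from $m$ to $m-2$ at rate $\lambda_m$.

Its holding times are independent exponential variables, and $\sum_{l=2,4,\dots}1/\lambda_l<1$. For $m\ge2$, the exponential Markov inequality gives

$$
\sum_{l\ge m}p_\tau(l)\le e^{-\lambda_m\tau/2}\prod_{l\ge m}\Big(1-\frac{\lambda_m}{2\lambda_l}\Big)^{-1}\le e^{-\lambda_m(\tau/2-1)},
$$

where $l$ runs over even values.

Every unbroken component of $(A^\dagger)^{m/2}|0\rangle$ is at least one. On the unbroken $m$-boson space we therefore have $1\le(m+1)!\,|\Omega_m\rangle\langle\Omega_m|$ element by element. Since $Q_m^\dagger\Omega_m=\Omega_n$, this implies $E_m\le(m+1)!\,E_0$ element by element. Lemma 2 follows, for $\tau>2$, with

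$$
\delta(\tau)=\sum_{m=2,4,\dots}(m+1)!\,e^{-\lambda_m(\tau/2-1)} .\qquad∎
$$

## Appendix C: Random paths avoiding bad sites

To prove Lemma 5 we use a theorem of Benjamini, Pemantle and Peres [11, Theorem 1.1(a) of the arXiv version]. Taken with exponent $3/4$, it provides an integer-valued process with $\xi_0=0$ and steps $\pm1$ such that

$$
\mathbb P(\xi_{k+l}=j\mid\xi_0,\dots,\xi_k)\le Cl^{-3/4}\tag{C1}
$$

for all $j$, all $k\ge0$, all $l\ge1$ and all histories.

*Paths without obstacles.* By symmetry take $y=0$ and $x=(m,0,\dots,0)$ with $1\le m\le L/2$. Represent $\Lambda$ by a cube in $\mathbb Z^d$ centered, up to rounding, at their midpoint. With two independent copies $\xi,\tilde\xi$ of the process, put

$$
z_k=(k,\xi_{k^*},\tilde\xi_{k^*},0,\dots,0),\qquad k^*=\min(k,m-k),\qquad0\le k\le m .
$$

Join consecutive points by at most three lattice steps. The resulting path $\Gamma$ stays at distance at least $L/5$ from the complement of the cube.

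For an independent copy $\Gamma'$, define

$$
\Phi=\sum_{z\in\Gamma,\,z'\in\Gamma'}e^{-|z-z'|},
$$

where $|\cdot|$ is the $\ell^1$ norm. We have $|z_k-z_l'|\ge|k-l|$ and $|z_k-z_k'|\le4|z_k-z_l'|$. Together with the mirror symmetry, this gives

$$
\Phi\le C\sum_{k\le m/2}V_k,\qquad V_k=e^{-|z_k-z'_k|/8}.
$$

By (C1), the mean of $V_{k+l}$ given both paths up to step $k$ is at most $Cl^{-3/2}$. The conditional mean of $\sum_{k\le j\le m/2}V_j$ is thus at most $C$. Ordering the indices and conditioning successively gives $\mathbb E\,\Phi^j\le j!\,C^j$. Hence, for small $b\ge0$,

$$
\mathbb E\,e^{b\Phi}\le(1-Cb)^{-1}.\tag{C2}
$$

*Detours.* Link two sites of the cube if their $\ell^\infty$ distance is at most two, and call the resulting components of $\mathcal B$ clusters. Let $\mathcal C^+$ be the $\ell^\infty$ neighborhood of radius one of a set $\mathcal C$. Distinct clusters have disjoint neighborhoods. At most $C^k$ linked sets of size $k$ contain a given site.

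Let $G$ be the event that every cluster satisfies $|\mathcal C|<L/20$ and $\operatorname{dist}_\infty(\mathcal C,\{x,y\})>2|\mathcal C|$. A union bound gives

$$
\mathbb P(G^c)\le\sum_{k\ge1}Ck^d(Cp)^k,
$$

which tends to zero with $p$.

On $G$ we construct detours by the cycle-space argument of Timár [19]. Let $\mathcal C$ be a cluster meeting $\Gamma$. Both $x$ and $y$ lie outside its bounding box, so some path $\Gamma_{\mathcal C}$ joins them in $\mathbb Z^d\setminus\mathcal C$.

Modulo two, $\Gamma+\Gamma_{\mathcal C}$ is a finite sum of plaquette boundaries. Let $\Sigma_{\mathcal C}$ be the sum of those that have a vertex in $\mathcal C$. Then $\Sigma_{\mathcal C}$ lies in $\mathcal C^+$, and no edge of $\Gamma+\Sigma_{\mathcal C}$ touches $\mathcal C$.

The edge set $\Gamma+\sum_{\mathcal C}\Sigma_{\mathcal C}$ therefore avoids $\mathcal B$, stays in the cube, and has odd degree exactly at $x$ and $y$. It contains a self-avoiding path $\gamma$ from $y$ to $x$, which we select by a fixed rule.

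*Intersections.* A common site of $\gamma$ and $\gamma'$ lies either in $\Gamma\cap\Gamma'$ or in a cluster neighborhood $\mathcal C^+$ that meets both $\Gamma$ and $\Gamma'$. Put $a=-\ln(1-\zeta)$, and assume $a\le1$. Then

$$
e^{a|\gamma\cap\gamma'|}\le e^{a\Phi}\prod_{\mathcal C}e^{3^d|\mathcal C|},
$$

where the product runs over those clusters.

Fix $\Gamma$ and $\Gamma'$. A given family of disjoint linked sets lies in $\mathcal B$ with probability at most $\prod p^{|\mathcal C|}$. Summing over families bounds the mean of the product by

$$
\exp\sum_{\mathcal C}\big(pe^{3^d}\big)^{|\mathcal C|},
$$

where the sum is over all linked sets whose neighborhood meets both paths.

If $z,z'\in\mathcal C^+$, then $|z-z'|\le2d|\mathcal C|$. For small $p$, the sets with $z,z'\in\mathcal C^+$ therefore contribute at most $Cp\,e^{-|z-z'|}$, and the whole sum is at most $Cp\,\Phi$. By (C2),

$$
\mathbb E[\Xi\,\mathbf 1_G]\le\mathbb E\,e^{(a+Cp)\Phi}\le\frac1{1-C(a+p)} .
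$$

Since $\Xi\ge1$ and $\mathbb P(G)\to1$, the lemma follows. ∎
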